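\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{war}[thm]{Warning}
\newtheorem*{war*}{Warning}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathsf T}
\newcommand{\y}{\mathsf y}
\newcommand{\Set}{\mathsf{Set}}
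\newcommand{\psh}{\mathsf{Psh}}
\newcommand{\sh}{\mathsf{Sh}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\sem}[1]{[\![#1]\!]}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator*{\colim}{colim}

\title{Proof-relevant interpolation for all subgeometric logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an interpolation theorem for every fragment of geometric logic, finitary or not, which applies to morphisms as well as to sequents. The interpolants are built from the shared theory by limits and colimits of the arity of the fragment, and this arity is optimal. Exactly three doctrines interpolate all morphisms without leaving the shared theory.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Craig's theorem \cite{Cra57} says that an entailment between two vocabularies passes through a formula in the vocabulary they share. Pitts \cite{Pit87} found the form that this statement takes in positive logic. Two interpretations of a theory $\Cc$ have a cocomma square
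\begin{equation}\label{square}\tag{$*$}
\begin{tikzcd}
\Cc \ar[r,"f"] \ar[d,"g"'] & \A \ar[d,"u"] \\
\B \ar[r,"v"'] \ar[ur,Rightarrow,shorten <=9pt,shorten >=9pt,"\alpha"] & \D
\end{tikzcd}
\end{equation}
in which $\D$ describes a model of $\B$, a model of $\A$, and a homomorphism between their reducts. Pitts showed that, for pretopoi, an entailment in $\D$ from a formula of $\B$ to a formula of $\A$ has an interpolant in $\Cc$. Di Liberti and Ye \cite{DY26} recently extended this to every fragment of geometric logic, in the sense of \cite{DY25}, that lies between regular and coherent logic and has an \'etale classifier.

Their theorem is restricted in two ways. It leaves out the subregular, disjunctive and infinitary fragments, and it concerns only inclusions of subobjects. Following \v{C}ubri\'c \cite{Cub94}, one may ask that every \emph{morphism} $vb\to ua$ factor through the shared theory. This proof-relevant notion is an active subject in proof theory \cite{LS26,OS26}. It is formulated in \cite[\S1.1]{DY26}, but not pursued there.

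\textbf{Our purpose} is to lift both restrictions. To do so, we ask which operations are needed to write an interpolant down. The answer is governed by one cardinal, the \emph{arity} of the doctrine, which bounds the size of the case distinctions that its theories can make. Write $\Cc^\sharp$ for the category of \emph{$\kappa$-types} over $\Cc$, obtained by adjoining $\kappa$-small limits and colimits. Call \emph{$\kappa$-formula} an existential positive formula with conjunctions and disjunctions of size less than $\kappa$.

\begin{thm*}[\ref{main}]
Let $\T$ be any doctrine, and let \eqref{square} be the cocomma of a span of $\kappa$-ary $\T$-algebras. Every valid sequent from $\B$ to $\A$ is interpolated by a $\kappa$-formula over $\Cc$. Moreover, for all $b\in\B$ and $a\in\A$, composition is a bijection
\[ \int^{\theta\in\Cc^\sharp}\B^\sharp(b,g^\sharp\theta)\times\A^\sharp(f^\sharp\theta,a)\;\cong\;\D(vb,ua). \]
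\end{thm*}

Every span is $\kappa$-ary for some $\kappa$. The theorem also holds for arbitrary comma squares of Grothendieck topoi, that is, for full geometric logic. Under the hypotheses of \cite{DY26} the formulas we construct lie in $\Cc$, so that their theorem is recovered as a special case.

\subsection*{Contributions and structure of the paper}
Section~\ref{sec:doc} introduces the arity of a doctrine. In Section~\ref{sec:site} we present cocommas by Deligne's site for the oriented product of topoi \cite{Ill14}. This site has three kinds of covers, which produce the three connectives $\bigvee$, $\bigwedge$ and $\exists$ of an interpolant. Section~\ref{sec:exact} lifts the argument from subobjects to morphisms, and Section~\ref{sec:types} proves the main theorem together with a Beth definability theorem.

Section~\ref{sec:sharp} shows that the main theorem is sharp. The arity cannot be lowered for any doctrine (Theorem~\ref{arity}). For a $\kappa$-ary doctrine with $\kappa$-small coproducts, every single $\kappa$-formula is needed (Proposition~\ref{least}). We also determine when types can be dispensed with.

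\begin{thm*}[\ref{three}]
Exactly three doctrines have proof-relevant interpolation with interpolants in $\Cc$ itself: those of lex categories, of lex categories with a strict initial object, and of lextensive categories.
\end{thm*}

None of the three is covered by \cite{DY26}, where the subregular and disjunctive cases are raised as a problem. Appendix~\ref{app} derives the theorem of Di Liberti and Ye.

Some parts of this picture were known. For $\kappa=\omega$ the bijection above is a reformulation of the Beck--Chevalley theorem of Moerdijk and Vermeulen \cite{MV99}, which we quote in that case. The new case is that of uncountable $\kappa$, where the Beck--Chevalley condition can fail. Pitts \cite{Pit88} proved interpolation for a special class of interpretations between geometric theories. For sequents, infinite conjunctions appear in L\'opez-Escobar's theorem for $L_{\omega_1\omega}$ \cite{LE65} and, propositionally and for all $\kappa$, in Chen's theorem on $(\kappa,\kappa)$-frames \cite[Thm.~2.12.3]{Che20}. Our argument for sequents is a version for sites of Maehara's induction on derivations.

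\subsection*{Comments and further directions}
Our optimality results are finer for formulas than for types: we show that the arity of the types is optimal, but not that each type is needed. We also say nothing about cocommas of theories whose own language contains infinite products of sorts. Finally, all our constructions are covariant in the model, so that implication and universal quantification are outside their scope.

\begin{war*}
A topos is a Grothendieck topos, and $\kappa,\lambda$ are infinite regular cardinals. Universal properties in a $2$-category are understood up to equivalence. We use the axiom of choice.
\end{war*}

\section{Doctrines, sites and interpolation}\label{sec:doc}

We begin by describing doctrines concretely and by presenting their algebras as sites (Lemma~\ref{algsite}). We then fix the two notions of interpolation to be studied.

\subsection{The arity of a doctrine}

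Let $\K$ be a small lex category, $W$ a presheaf on $\K$, and $M:\K\to\E$ a lex functor to a topos. We write $W\star M$ for the colimit of $M$ over the category of elements $\el(W)$. Recall that $-\star M:\psh(\K)\to\E$ is an inverse image functor. A family of elements \emph{generates} $W$ if the corresponding maps $\y k_i\to W$ from representables are jointly epic.

\begin{defn}[Doctrines]
A \emph{doctrine} $\T$ assigns to each small lex category $\K$ an essentially small, full, replete subcategory $\T\K\subseteq\psh(\K)$, whose objects are called \emph{weights}. We require that $\T\K$ contain the representables and be closed under finite limits, and that $W\star M\in\T\K'$ whenever $W\in\T\K$ and $M:\K\to\T\K'$ is lex. We call $\T$ \emph{$\kappa$-ary} if every weight is generated by fewer than $\kappa$ elements.
\end{defn}

These are the bounded doctrines of \cite{DY26}; see \cite[\S1.2]{DTY26} for the comparison with the lex colimits of \cite{GL12}. An \emph{algebra} is a small lex category $\A$ for which $\y:\A\to\T\A$ has a lex left adjoint $\gamma$. It has the weighted colimits $W\star M$, for $W$ a weight and $M$ lex, and an \emph{algebra morphism} is a lex functor preserving them. The free algebra on $\K$ is $\T\K$. A \emph{subalgebra} of a topos is a full replete subcategory closed under finite limits and these colimits. We also speak of algebra morphisms between topoi and their subalgebras.

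\begin{exa}
The doctrines of lex, lextensive, regular, exact and coherent categories, and that of pretopoi, are $\omega$-ary. Adjoining $\kappa$-small coproducts or $\kappa$-small unions to lex categories gives a $\kappa$-ary doctrine.
\end{exa}

By a \emph{site} we mean a small lex category with a collection of \emph{basic covers} that is stable under pullback. It is \emph{$\kappa$-ary} if these have fewer than $\kappa$ members. A \emph{model} is a lex functor to a topos sending basic covers to jointly epic families. A \emph{morphism of sites} is a lex functor sending basic covers to covers for the generated topology. We use two standard facts about that topology (cf.~\cite[C2.1]{Joh02}).
\begin{itemize}
\item A presheaf satisfying the sheaf condition for basic covers is a sheaf.
\item A covering sieve is maximal if it is \emph{closed}, meaning that it contains a map whenever it contains its restrictions to the members of a basic cover.
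\end{itemize}

\begin{lem}[Algebras are sites]\label{algsite}
Let $\A$ be an algebra. Choose a generating family $\y a_i\to W$ for each $W\in\T\A$, and take as basic covers the pullbacks of the families $a_i\to\gamma W$. This site is subcanonical, and its models are the algebra morphisms. In particular $\A$ is a subalgebra of $\sh(\A)$.
\end{lem}
\begin{proof}
Call a map of $\T\A$ \emph{dense} if $\gamma$ inverts it. Dense maps are stable under pullback, and the dense maps $W\to\y a$ are, up to isomorphism, the units $W\to\y\gamma W$. So every basic cover $(a_i\to a)$ factors as a jointly epic family $\y a_i\to W$ followed by a dense map $W\to\y a$. A matching family of maps $a_i\to z$ induces a unique map $W\to\y z$, hence a unique map $a\to z$. Thus representables are sheaves.

A lex functor $N:\A\to\E$ is an algebra morphism exactly when $-\star N$ inverts the dense maps $W\to\y a$. It is a model exactly when $-\star N$ sends them to epimorphisms. Assume the latter. The diagonal $W\to W\times_{\y a}W$ is dense, and so are its pullbacks along maps from representables. These pullbacks are sent to epimorphisms, hence so is the diagonal. Therefore $W\star N\to Na$ is monic as well as epic.
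\end{proof}

We call an algebra \emph{$\kappa$-ary} if this site can be chosen $\kappa$-ary. Every algebra is $\kappa$-ary for large $\kappa$, and all algebras of a $\kappa$-ary doctrine are $\kappa$-ary.

\subsection{Interpolating sequents and interpolating morphisms}

\begin{defn}[Formulas]
The \emph{formulas} over a lex category $\Cc$, each in a context $c\in\Cc$, are generated as follows. If $(\chi_i)_{i\in I}$ is a possibly empty family of formulas in context $c$, so are $\bigwedge_i\chi_i$ and $\bigvee_i\chi_i$. If $r:c'\to c$ and $\chi$ is in context $c'$, then $\exists_r\chi$ is in context $c$. A \emph{$\kappa$-formula} is one in which all index sets have size less than $\kappa$.
\end{defn}

We write $\top$ for the empty conjunction; a subobject $m$ in $\Cc$ gives the formula $\exists_m\top$. A \emph{structure}, that is, a lex functor $S$ from $\Cc$ to a topos, interprets $\chi$ as a subobject $\sem\chi_S\le Sc$ by means of meets, joins and images. All three commute with pullback in a topos. By induction, formulas can be substituted along maps of $\Cc$ without changing their index sets, and every natural transformation $S\Rightarrow S'$ carries $\sem\chi_S$ into $\sem\chi_{S'}$.

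\begin{defn}[Interpolants of sequents]
In a square \eqref{square} whose span consists of sites, a \emph{sequent} is given by $X\in\Cc$ and subobjects $b\le gX$ and $a\le fX$. It is \emph{valid} if $vb\le\alpha_X^*ua$. An \emph{interpolant} is a formula $\chi$ in context $X$ such that
\[ Mb\le\sem\chi_{Mg},\qquad \sem\chi_{Nf}\le Na \]
for all models $M$ of $\B$ and $N$ of $\A$, in all topoi.
\end{defn}

The interpolation property of \cite{DY26} asks that every valid sequent in a cocomma of algebras be interpolated by a subobject of $X$ in $\Cc$.

\begin{defn}[Proof-relevant interpolation]
A lax square \eqref{square} has \emph{proof-relevant interpolation} if for all $b\in\B$ and $a\in\A$ the map
\[ \int^{c\in\Cc}\B(b,gc)\times\A(fc,a)\longrightarrow\D(vb,ua),\qquad(\beta,\varphi)\longmapsto u\varphi\circ\alpha_c\circ v\beta \]
is surjective. It is \emph{exact}, in the sense of Guitart \cite{Gui80}, if this map is always bijective.
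\end{defn}

Exactness adds that any two interpolants of the same morphism are connected by a zigzag of maps of interpolants.

\section{A site for cocommas: three covers, three connectives}\label{sec:site}

In this section we construct cocommas inside a topos with an explicit site (Proposition~\ref{cocomma}), and use the site to interpolate sequents (Proposition~\ref{sequents}).

\subsection{The comma topos}

Fix morphisms of sites $g:\Cc\to\B$ and $f:\Cc\to\A$. A \emph{cocone} in a topos $\E$ is a triple $(M,N,h)$, where $M$ and $N$ are models of $\B$ and $\A$ in $\E$ and $h:Mg\Rightarrow Nf$. The site below is due to Deligne \cite{Ill14}; we include the verification that it classifies cocones.

Let $\Sc$ be the category whose objects $d=(b,c,a)$ are triples equipped with maps $b\to gc$ and $a\to fc$, and whose morphisms are compatible triples of maps. It has finite limits, computed componentwise. Its basic covers are of three kinds.
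\begin{itemize}
\item[(B)] The families $(b_i,c,a)\to(b,c,a)$, for $(b_i\to b)$ a basic cover of $\B$.
\item[(A)] The families $(b,c,a_i)\to(b,c,a)$, for $(a_i\to a)$ a basic cover of $\A$.
\item[(S)] The \emph{shifts}. Given $c'\to c$ and a lift $b\to gc'$ of $b\to gc$, the shift is the single map
\[ d[c']:=(b,\,c',\,fc'\times_{fc}a)\longrightarrow d. \]
\end{itemize}
Each kind is stable under pullback. We call $\X=\sh(\Sc)$ the \emph{comma topos} of the span, and write $\ell:\Sc\to\X$ for the generic model.

\begin{lem}\label{deligne}
Cocones in $\E$ are equivalent to models of $\Sc$ in $\E$, by sending $(M,N,h)$ to the functor $(b,c,a)\mapsto Mb\times_{Nfc}Na$.
\end{lem}
\begin{proof}
This functor is lex, sends the covers (A) and (B) to jointly epic families, and inverts shifts. Conversely, let $F$ be a model of $\Sc$. The diagonal of a shift $d[c']\to d$ is the shift $d[c']\to d[c'\times_cc']$, so $F$ inverts shifts. Put $Mb=F(b,1,1)$ and $Na=F(1,1,a)$, and define $h_c$ by applying $F$ to
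\[ (gc,1,1)\longleftarrow(gc,c,fc)\longrightarrow(1,1,fc), \]
whose left leg is a shift. We have $(b,c,a)=(b,c,fc)\times_{(1,1,fc)}(1,1,a)$, and $(b,c,fc)\to(b,1,1)$ is a shift. So $F(b,c,a)\cong Mb\times_{Nfc}Na$, and the two constructions are mutually inverse.
\end{proof}

Thus $\X$ carries a generic cocone $(v,u,\alpha)$, with $\ell(b,c,a)=vb\times_{ufc}ua$. In other words, $\X$ is the comma object of $\sh(\B)\to\sh(\Cc)\leftarrow\sh(\A)$.

\begin{prop}[Cocommas live in the comma topos]\label{cocomma}
Suppose $f$ and $g$ are morphisms of $\T$-algebras, and let $\D$ be the least subalgebra of $\X$ containing the images of $u$ and $v$. Then $\D$ has the universal property of the cocomma with respect to algebras and topoi. If $\T$ is $\kappa$-ary, every set of objects in a topos generates an essentially small subalgebra; in particular $\D$ is essentially small.
\end{prop}
\begin{proof}
Note that $\D$ contains the image of $\ell$. Let $F:\D\to\E$ be an algebra morphism to a topos. The cocone $(Fv,Fu,F\alpha)$ corresponds to the model $F\ell$, so it is classified by the inverse image functor $p^*z=\colim_{\ell d\to z}F\ell d$. The natural map $p^*z\to Fz$, for $z\in\D$, is invertible on the image of $\ell$. The objects at which it is invertible form a subalgebra, so $F\cong p^*|_\D$.

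By Lemma~\ref{deligne}, restriction from algebra morphisms $\D\to\E$ to cocones is therefore full and essentially surjective. It is faithful because the objects at which two transformations agree form a subalgebra. For an algebra $\mathcal Z$, apply this to $\E=\sh(\mathcal Z)$, and observe that the preimage of $\mathcal Z$ under an algebra morphism is a subalgebra.

For the last claim, let $\K$ be a small full lex subcategory of a topos. The subquotients of $\kappa$-small coproducts of objects of $\K$ form an essentially small category. It is closed under finite limits, $\kappa$-small coproducts and quotients, hence is a subalgebra.
\end{proof}

\begin{war}[Size]
From now on, \emph{the cocomma} of a span of algebras is this $\D$. Whenever it is essentially small it is the cocomma considered in \cite{DY26}. For a doctrine that is $\kappa$-ary for no $\kappa$, we allow it to be large. As $\D\subseteq\X$ is full and closed under finite limits, all questions of interpolation may be asked in $\X$.
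\end{war}

\subsection{Interpolation of sequents}

The two sides of the span play different roles. The covers of $\A$ determine the conjunctions of an interpolant, and those of $\B$ its disjunctions.

\begin{prop}\label{sequents}
A sequent $b\le gX$, $a\le fX$ is valid in $\X$ if and only if it has an interpolant. The interpolant can be chosen so that every conjunction other than $\top$ is indexed by a basic cover of $\A$, and every disjunction by a basic cover of $\B$.
\end{prop}
\begin{proof}
If $\chi$ is an interpolant, then $vb\le\sem\chi_{vg}\le\alpha_X^*\sem\chi_{uf}\le\alpha_X^*ua$.

For the converse, put $d_0=(b,X,fX)$. Call a map $d=(b',c,a')\to d_0$ \emph{good} if there is a formula $\chi$ of the stated form in context $c$ such that, for all models $M$ and $N$,
\begin{enumerate}[label=(\roman*)]
\item $Mb'\to Mgc$ factors through $\sem\chi_{Mg}$, and
\item $\sem\chi_{Nf}\times_{Nfc}Na'\to NfX$ factors through $Na$.
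\end{enumerate}
Good maps form a sieve, by substitution. We check that it is closed.

Suppose that the restrictions to a cover of kind (B) are good, with witnesses $\chi_i$. Then $\bigvee_i\chi_i$ satisfies (i) because the $Mb_i$ cover $Mb'$, and (ii) because joins are stable under pullback. For a cover of kind (A), the formula $\bigwedge_i\chi_i$ satisfies (i) at once, and (ii) because the $Na_i$ cover $Na'$. Finally, let $d[c']\to d$ be a shift along $r:c'\to c$, and let $\chi$ be a witness for $d[c']$. Then $\exists_r\chi$ satisfies (i). It satisfies (ii) because $\sem{\exists_r\chi}_{Nf}\times_{Nfc}Na'$ is a quotient of
\[ \sem\chi_{Nf}\times_{Nfc}Na'\cong\sem\chi_{Nf}\times_{Nfc'}N(fc'\times_{fc}a'). \]

The monomorphism $(b,X,a)\to d_0$ is good, with witness $\top$. The functor $\ell$ sends it to $vb\wedge\alpha_X^*ua\le vb$, which is invertible if the sequent is valid. In that case the sieve of good maps is covering and closed, so it contains the identity of $d_0$. A witness for the identity is an interpolant.
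\end{proof}

\section{A criterion for exactness}\label{sec:exact}

We now replace the closed sieve of the last proof by a sheaf. Conjunctions become limits and disjunctions become colimits. In this section we assume that $\Cc$ has them already; the next one removes this assumption.

\subsection{Limits on one side, colimits on the other}

Let $\kappa$ be uncountable. A \emph{$\kappa$-pretopos} is a lex category with pullback-stable $\kappa$-small colimits, disjoint coproducts and effective equivalence relations. We regard a small one as a subcanonical $\kappa$-ary site, whose basic covers are the $\kappa$-small families for which $\coprod_ia_i\to a$ is a regular epimorphism. Its models are the lex functors preserving $\kappa$-small colimits. This is where uncountability is used: coequalisers are computed from countable unions and quotients of equivalence relations \cite[A1.4]{Joh02}.

\begin{prop}\label{criterion}
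Consider a span of sites in which $\A$ is subcanonical and $\kappa$-ary, and $\Cc$ has $\kappa$-small limits preserved by $g$. Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item Every basic cover $(b_i\to b)_{i\in I}$ of $\B$ is a coproduct diagram, and $\Cc$ has $I$-indexed coproducts, which $f$ sends to pullback-stable coproducts.
\item The cardinal $\kappa$ is uncountable, the three sites are $\kappa$-pretopoi, and $f,g$ preserve $\kappa$-small colimits.
\end{enumerate}
Then the square formed by the generic cocone in $\X$ is exact.
\end{prop}
\begin{proof}
Fix $a\in\A$. For $d=(b,c,a')\in\Sc$, let $\mathcal J_d$ be the category of pairs consisting of a map $c'\to c$ and a lift $\beta:b\to gc'$. It does not depend on $a'$. It has $\kappa$-small limits, so its opposite is $\kappa$-filtered. Abbreviate $fc'\times_{fc}a'$ to $a'[c']$, and put
\[ P(d)=\colim_{(c',\beta)\in\mathcal J_d\op}\A(a'[c'],a). \]
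We write elements of $P(d)$ as triples $(c',\beta,\varphi)$. Equivalently, $P(d)$ is the colimit of the sets $\Sc(d[c'],(1,1,a))$ over the shifts of $d$. Pulling back shifts makes $P$ a presheaf on $\Sc$, with a map $\y(1,1,a)\to P$. Every element of $P$ comes from the representable after a shift, and two elements of the representable that are identified in $P$ agree after a shift. So this map is locally bijective. We show that $P$ is a sheaf.

\emph{Shifts.} The category $\mathcal J_{d[c']}$ is a slice of $\mathcal J_d$. The projection from a slice of a cofiltered category is initial, so $P(d)\to P(d[c'])$ is bijective. Thus $P$ inverts every shift, and satisfies the sheaf condition for it.

\emph{Covers of kind (A).} For each object of $\mathcal J_d$, the presheaf $\A(-,a)$ satisfies the sheaf condition for the basic cover $a_i[c']\to a'[c']$. This condition is a $\kappa$-small limit, so it passes to the $\kappa$-filtered colimit.

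\emph{Covers of kind (B): uniqueness.} Suppose two elements of $P(d)$ agree on each $b_i$. We may write them as $(c',\beta,\varphi)$ and $(c',\beta,\varphi')$. For each $i$ there are a map $c_i\to c'$ and a lift $b_i\to gc_i$ of $\beta|_{b_i}$ such that $\varphi$ and $\varphi'$ agree on $a'[c_i]$. In case (a) put $c''=\coprod_ic_i$. In case (b) let $c''$ be the image of $\coprod_ic_i\to c'$. Then $\beta$ lifts to $gc''$: in case (a) because $b=\coprod_ib_i$, and in case (b) because $gc''\to gc'$ is monic and the $b_i$ cover $b$. In both cases the maps $a'[c_i]\to a'[c'']$ are jointly epic. So $\varphi$ and $\varphi'$ agree on $a'[c'']$, and the two elements are equal.

\emph{Covers of kind (B): existence.} Let $(c_i,\beta_i,\varphi_i)\in P(b_i,c,a')$ be a matching family. In case (a) put $c'=\coprod_ic_i$. Since $b=\coprod_ib_i$ and $a'[c']=\coprod_ia'[c_i]$, the $\beta_i$ and the $\varphi_i$ induce $\beta:b\to gc'$ and $\varphi:a'[c']\to a$.

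In case (b), matching provides spans $c_i\leftarrow c_{ij}\to c_j$ over $c$, and maps $b_i\times_bb_j\to gc_{ij}$ compatible with $\beta_i$ and $\beta_j$, such that $\varphi_i$ and $\varphi_j$ agree on $a'[c_{ij}]$. Let $c'\to c$ be the colimit of the $\kappa$-small diagram formed by all these spans. The maps $b_i\to gc_i\to gc'$ match, so they glue to a map $\beta:b\to gc'$ over $gc$. The colimit is preserved by $f$ and by pullback, so the $\varphi_i$ induce $\varphi:a'[c']\to a$.

In both cases the maps $c_i\to c'$ show that $(c',\beta,\varphi)$ restricts to the given family.

We conclude that $P\cong\ell(1,1,a)=ua$. Therefore
\[ \X(vb,ua)\cong P(b,1,1)=\colim_{\beta:b\to gc}\A(fc,a)=\int^{c}\B(b,gc)\times\A(fc,a). \]
The triple $(c,\beta,\varphi)$ corresponds to $\ell(b,1,1)\cong\ell(b,c,fc)\to\ell(1,1,a)$, which is $u\varphi\circ\alpha_c\circ v\beta$.
\end{proof}

\section{From formulas to types: interpolation for all doctrines}\label{sec:types}

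To apply Proposition~\ref{criterion} to an arbitrary span we adjoin the missing limits and colimits freely. This changes the comma topos, since models need not preserve infinite products. The point of this section is that it does not change the morphisms $vb\to ua$.

\subsection{Types}

For uncountable $\kappa$, call a $\kappa$-pretopos \emph{complete} if it has $\kappa$-small limits. We impose no compatibility between infinite limits and colimits, so every topos is an example.

\begin{defn}[$\kappa$-types]
Let $\A$ be a $\kappa$-ary site. If $\kappa$ is uncountable, consider the small complete $\kappa$-pretopoi with chosen $\kappa$-small limits and colimits, equipped with a morphism of sites from $\A$. Their morphisms are the functors under $\A$ preserving the choices. We write $\eta:\A\to\A^\sharp$ for the initial one. If $\kappa=\omega$, we let $\A^\sharp$ be the category of finitely presentable objects of $\sh(\A)$, and $\eta$ the canonical functor. The objects of $\A^\sharp$ are the \emph{$\kappa$-types} over $\A$.
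\end{defn}

The initial object exists because these structures are the models of an infinitary essentially algebraic theory \cite[Thm.~3.36]{AR94}. Indeed, each exactness axiom, and each condition on $\eta$, asks that a comparison map between limits and colimits be invertible. We omit $\eta$ from the notation for objects.

For uncountable $\kappa$, a model $M:\A\to\E$ lands in a small full subcategory closed under $\kappa$-small limits and colimits. So it extends to a functor $M^\sharp:\A^\sharp\to\E$ preserving both. Likewise a morphism $f$ of $\kappa$-ary sites extends to $f^\sharp$. For $\kappa=\omega$ these extensions are the restrictions of inverse image functors.

The next lemma is a gluing argument, in the spirit of Joyal's work on free bicomplete categories \cite{Joy95}.

\begin{lem}[Extension of transformations]\label{extension}
Let $\kappa$ be uncountable, and let $F,G:\A^\sharp\to\E$ be functors to a topos. If $F$ preserves $\kappa$-small colimits and $G$ preserves $\kappa$-small limits, every $\tau:F\eta\Rightarrow G\eta$ extends uniquely to a transformation $F\Rightarrow G$.
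\end{lem}
\begin{proof}
Let $\mathcal Z$ be the category of pairs $(\theta,\,F\theta\to G\theta)$. The projection $\mathcal Z\to\A^\sharp$ is conservative. It creates $\kappa$-small limits, since $G$ preserves them, and $\kappa$-small colimits, since $F$ preserves them. Hence $\mathcal Z$ is a complete $\kappa$-pretopos, with choices preserved by the projection, and $\tau$ lifts $\eta$ to a morphism of sites $\A\to\mathcal Z$. Extensions of $\tau$ are the same as sections of the projection under $\A$. Such a section automatically preserves the choices, so by initiality there is exactly one.
\end{proof}

In particular, for a cocone $(M,N,h)$ on a span of $\kappa$-ary sites, $h$ extends uniquely to $h^\sharp:M^\sharp g^\sharp\Rightarrow N^\sharp f^\sharp$. For $\kappa=\omega$ we let $h^\sharp$ be the induced transformation of inverse images. Given $\theta\in\Cc^\sharp$ and maps $\beta:b\to g^\sharp\theta$ and $\varphi:f^\sharp\theta\to a$, with $b\in\B$ and $a\in\A$, we put
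\[ [\beta,\varphi]_{(M,N,h)}=N^\sharp\varphi\circ h^\sharp_\theta\circ M^\sharp\beta\;:\;Mb\longrightarrow Na. \]
The interpretation of $\theta$ need not be preserved by inverse image functors. This composite, however, is preserved.

\begin{lem}[Invariance]\label{invariance}
Let $\kappa$ be uncountable. Let $(M',N',h')$ be a cocone on the span of $\kappa$-pretopoi $\B^\sharp\leftarrow\Cc^\sharp\to\A^\sharp$, and let $(M,N,h)$ be its restriction along $\eta$. Then
\[ N'\varphi\circ h'_\theta\circ M'\beta=[\beta,\varphi]_{(M,N,h)}. \]
Consequently, for every $\kappa$, inverse image functors preserve the maps $[\beta,\varphi]$.
\end{lem}
\begin{proof}
The models $M'$ and $N'$ preserve $\kappa$-small colimits. By Lemma~\ref{extension}, the identities of $M$ and $N$ extend to $\varepsilon:M'\Rightarrow M^\sharp$ and $\delta:N'\Rightarrow N^\sharp$. The transformations $\delta f^\sharp\circ h'$ and $h^\sharp\circ\varepsilon g^\sharp$, from $M'g^\sharp$ to $N^\sharp f^\sharp$, both extend $h$. By the same lemma they are equal. As $\delta_a$ and $\varepsilon_b$ are identities,
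\begin{align*}
N'\varphi\circ h'_\theta\circ M'\beta
&=N^\sharp\varphi\circ\delta_{f^\sharp\theta}\circ h'_\theta\circ M'\beta\\
&=N^\sharp\varphi\circ h^\sharp_\theta\circ\varepsilon_{g^\sharp\theta}\circ M'\beta
=N^\sharp\varphi\circ h^\sharp_\theta\circ M^\sharp\beta.
\end{align*}
For the last claim, apply this to $(p^*M^\sharp,p^*N^\sharp,p^*h^\sharp)$. When $\kappa=\omega$ the claim is immediate.
\end{proof}

\subsection{The interpolation theorem}

\begin{thm}[Interpolation for all subgeometric logics]\label{main}
Let $\T$ be a doctrine and let \eqref{square} be the cocomma of a span of $\kappa$-ary algebras.
\begin{enumerate}
\item Every valid sequent is interpolated by a $\kappa$-formula over $\Cc$.
\item For all $b\in\B$ and $a\in\A$, the map $(\beta,\varphi)\mapsto[\beta,\varphi]_{(v,u,\alpha)}$ is a bijection
\[ \int^{\theta\in\Cc^\sharp}\B^\sharp(b,g^\sharp\theta)\times\A^\sharp(f^\sharp\theta,a)\longrightarrow\D(vb,ua). \]
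\end{enumerate}
The same holds for any span of $\kappa$-ary sites, with the comma topos $\X$ in place of $\D$.
\end{thm}
\begin{proof}
By Lemma~\ref{algsite} and Proposition~\ref{cocomma} it suffices to treat sites. Part (1) follows from Proposition~\ref{sequents}. For (2), write $Q$ for the coend.

Suppose that $\kappa$ is uncountable. Let $\X'$ be the comma topos of the span of $\kappa$-pretopoi $\B^\sharp\leftarrow\Cc^\sharp\to\A^\sharp$, with generic cocone $(v',u',\alpha')$. The restriction of this cocone along $\eta$ is classified by an inverse image functor $\pi^*:\X\to\X'$. The cocone $(v^\sharp,u^\sharp,\alpha^\sharp)$ is classified by some $\sigma^*:\X'\to\X$. The composite $\sigma^*\pi^*$ classifies $(v,u,\alpha)$, so it is isomorphic to the identity, and $\pi^*$ is faithful. Consider
\[ Q\longrightarrow\X(vb,ua)\xrightarrow{\ \pi^*\ }\X'(v'b,u'a). \]
By Lemma~\ref{invariance}, the composite sends $(\beta,\varphi)$ to $u'\varphi\circ\alpha'_\theta\circ v'\beta$. It is therefore bijective, by Proposition~\ref{criterion}(b). The second map is injective, so the first is bijective.

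Suppose now that $\kappa=\omega$. The three sheaf topoi are coherent, and so are the geometric morphisms induced by $f$ and $g$. These topoi are locally finitely presentable, and the objects of their sites are finitely presentable. Write $\widehat f,\widehat g,\widehat u,\widehat v$ for the inverse image functors in the comma square, and $f_*,v_*$ for the right adjoints of $\widehat f,\widehat v$. The theorem of Moerdijk and Vermeulen \cite{MV99} states that, in a comma square of coherent topoi and coherent morphisms, the mate $\widehat gf_*\Rightarrow v_*\widehat u$ of $\alpha$ is invertible. Writing $f_*a$ as the filtered colimit of the objects $\theta\in\Cc^\sharp$ over it, we obtain
\[ \X(vb,ua)\cong\sh(\B)(b,\widehat gf_*a)\cong\colim_{\theta\to f_*a}\B^\sharp(b,g^\sharp\theta)\cong Q. \]
By the definition of the mate, this bijection is the stated one.
\end{proof}

\begin{exa}[Full geometric logic]
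Any two geometric morphisms with a common codomain are induced by a span of sites, which can be chosen to contain any given objects. The sites are $\kappa$-ary for some $\kappa$. So the theorem describes all morphisms $vb\to ua$ in every comma square of topoi.
\end{exa}

\begin{rem}[Semantic reading]
A morphism $vb\to ua$ is a definable way of producing a map $Mb\to Na$ from a homomorphism $h:Mg\Rightarrow Nf$. By the theorem and Lemma~\ref{invariance}, it factors in every cocone as
\[ Mb\longrightarrow(Mg)^\sharp\theta\xrightarrow{\ h^\sharp\ }(Nf)^\sharp\theta\longrightarrow Na, \]
where the first map depends only on $M$ and the last only on $N$.
\end{rem}

No deduction theorem is needed to derive a definability result from this form of interpolation; compare the discussion in \cite[\S3.2]{DY26}. For lex categories and for pretopoi, results of this kind go back to \cite{MP87} and \cite{MR77}.

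\begin{cor}[Beth definability]
Let $f:\Cc\to\A$ be a morphism of $\kappa$-ary algebras such that restriction of models along $f$ is fully faithful in every topos. Then every $a\in\A$ is a retract of $f^\sharp\theta$ for some $\theta\in\Cc^\sharp$.
\end{cor}
\begin{proof}
We first check that $\eta:\A\to\A^\sharp$ is full. This is clear for $\kappa=\omega$. Otherwise consider $G:\A^\sharp\to\sh(\A)$ given by $G\theta=\A^\sharp(\eta-,\theta)$, which preserves limits. By Lemma~\ref{extension}, the action of $\eta$ on maps extends to $\y^\sharp\Rightarrow G$. Given $\psi:\eta a\to\eta a'$, write $\y^\sharp\psi=\y e$. Naturality at $\psi$, applied to $\id_a$, gives $\psi=\eta e$.

Now take $g=f$. By hypothesis $\alpha=\bar\alpha f$ for some $\bar\alpha:v\Rightarrow u$, and by the theorem $\bar\alpha_a=[\beta,\varphi]$ for some $\beta,\varphi$. Evaluate at the cocone $(\y,\y,\id)$ in $\sh(\A)$. There $\bar\alpha$ becomes the identity, since restriction is faithful. So $\y^\sharp(\varphi\beta)=\id$. Writing $\varphi\beta=\eta e$, we get $\y e=\id$, hence $\varphi\beta=\id$.
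\end{proof}

\section{What interpolants require}\label{sec:sharp}

It remains to see how much of $\Cc^\sharp$ is necessary. We treat in turn the arity (Theorem~\ref{arity}), the individual formulas (Proposition~\ref{least}), and the possibility of staying in $\Cc$ (Theorem~\ref{three}). We present lex categories by generators and relations, and identify models of a free algebra $\T\K$ with lex functors on $\K$.

\subsection{The arity is optimal}

We first put weights in a convenient form.

\begin{lem}\label{fibres}
Let $W\in\T\K$ and $\I=\el(W)$. There is a small full lex subcategory $\K'\subseteq\psh(\I)$, containing the representables $e_i=\I(-,i)$, such that $V=\colim_{i\in\I}\y e_i$ belongs to $\T\K'$.
\end{lem}
\begin{proof}
Identify $\psh(\I)$ with $\psh(\K)/W$, so that $e_i$ is the element $\y k_i\to W$. Let $M:\K\to\psh(\K)/W$ send $k$ to $W\times\y k$. Then $W\star M=W\times W$ has the diagonal as a global section $\delta$, and the pullback of $Mk_i\to W\star M$ along $\delta$ is $e_i$. Choose $\K'$ to contain these objects. The presheaf $W\star\y M=\colim_i\y Mk_i$ lies in $\T\K'$ and maps to $\y(W\star M)$. Its pullback along $\y\delta$ is $V$.
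\end{proof}

For $j\in\I$, evaluation at $j$ is a lex functor $\mathrm{ev}_j:\K'\to\Set$. It satisfies $\mathrm{ev}_j(e_i)=\I(j,i)$ and $V\star\mathrm{ev}_j=1$.

\begin{thm}\label{arity}
Let $\T$ be a doctrine that is not $\lambda$-ary. There are a span of free algebras and a subterminal $a\in\A$, with $ua=1$ in the cocomma, such that $v1\to ua$ has no interpolant built from $\Cc$ by $\lambda$-small limits and arbitrary colimits.

More precisely, let $\Theta$ be a $\Set$-valued functor on the models of $\Cc$ in $\Set$. Suppose that $\Theta(Mg)\neq\emptyset$ for all models $M$ of $\B$ in $\Set$, and that $\Theta(Nf)=\emptyset$ for all models $N$ of $\A$ in $\Set$ with $Na=\emptyset$. Then $\Theta$ does not preserve $\lambda$-filtered colimits.
\end{thm}
\begin{proof}
Choose a weight $W$ that is not generated by fewer than $\lambda$ elements, and apply Lemma~\ref{fibres}. Let $\Cc_0$ be the free lex category on an object $Z$ and subterminals $p_i$, one for each object of $\I$. Let $\A_0$ be obtained from $\K'$ by freely adding subterminals $p_i$ and $a$, and maps $e_i\times p_i\to a$. Let $\B_0$ be the terminal category. Let $\Cc,\A,\B$ be the free algebras on these. Define $g$ by sending all generators to $1$, and $f$ by $fp_i=p_i$ and $fZ=\colim_i\y e_i$. The last object is the image of $V$, so it lies in $\A$.

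In the comma topos, $\alpha$ gives $up_i=1$ for all $i$, and a global section of $ufZ=\colim_iue_i$. So the objects $ue_i$ cover $1$, and each maps to $ua$. Hence $ua=1$.

For a set $F$ of objects of $\I$, let $S_F$ be the model of $\Cc$ in which $Z=1$ and $p_i$ holds exactly for $i\in F$. Suppose $|F|<\lambda$. Then $F$ does not generate $W$, so some $j\in\I$ has no map to a member of $F$. We can therefore extend $\mathrm{ev}_j$ to a model $N$ of $\A$ in which $a$ is false and $p_i$ holds exactly for $i\in F$. As $Nf=S_F$, we get $\Theta(S_F)=\emptyset$. The $\lambda$-filtered colimit of these $S_F$ is $Mg$, for $M$ the unique model of $\B$. Since $\Theta(Mg)\ne\emptyset$, this colimit is not preserved.

Finally, the objects of $\Cc\subseteq\psh(\Cc_0)$ define functors preserving filtered colimits. Preservation of $\lambda$-filtered colimits is inherited by $\lambda$-small limits and by all colimits of functors, which gives the first assertion.
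\end{proof}

In particular, conjunctions of size less than $\lambda$ do not suffice for such a doctrine, even when arbitrary disjunctions are allowed.

\subsection{Every formula is needed}

In this subsection $\T$ is $\kappa$-ary and each $\T\K$ is closed under $\kappa$-small coproducts. Call a structure \emph{classical} if it takes values in a topos where all epimorphisms split, such as $\Set$. The next lemma is the usual Morleyisation, with Skolem functions.

\begin{lem}\label{morley}
Let $\Phi$ be a set of $\kappa$-formulas over a small lex category $\K$, closed under subformulas, and let $\Sigma$ be a set of entailments between them. There are an algebra $\A$, a lex functor $S:\K\to\A$, and subobjects $P_\psi$ in $\A$ for $\psi\in\Phi$, such that:
\begin{enumerate}[label=(\roman*)]
\item for every model $N$ of $\A$, the structure $NS$ satisfies $\Sigma$, and $NP_\psi=\sem\psi_{NS}$;
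\item every classical structure satisfying $\Sigma$ is isomorphic to some $NS$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the geometric theory of a structure $S$ with the following data. For each $\psi\in\Phi$ in context $c$ there is a decomposition $Sc=P_\psi+Q_\psi$, and the $P_\psi$ satisfy the inclusions listed in $\Sigma$. If $\psi=\exists_r\psi'$, then $Sr$ restricts to a map $P_{\psi'}\to P_\psi$ with a given section. If $\psi=\bigvee_i\psi_i$, then $P_{\psi_i}\le P_\psi$, and $\coprod_iP_{\psi_i}\to P_\psi$ has a given section. If $\psi=\bigwedge_i\psi_i$, we ask the same of the $Q$'s.

Let $\A$ be the subalgebra of the classifying topos generated by the generic data; it is essentially small by Proposition~\ref{cocomma}. A model of $\A$ preserves finite limits and $\kappa$-small coproducts, so it yields a model of this theory. Then (i) follows by induction, using $\neg\bigvee_iQ_{\psi_i}=\bigwedge_i\neg Q_{\psi_i}$ for conjunctions. A topos in which epimorphisms split is Boolean. So a classical structure satisfying $\Sigma$ expands to a model of the theory, which gives (ii).
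\end{proof}

\begin{prop}[$\kappa$-formulas are necessary and suffice for themselves]\label{least}
\leavevmode
\begin{enumerate}
\item For every $\kappa$-formula $\chi$ over $\K$ there is a valid sequent, in a cocomma with $\Cc=\T\K$, all of whose interpolants agree with $\chi$ on all classical structures.
\item Let $g:\Cc_0\to\B_0$ and $f:\Cc_0\to\A_0$ be lex functors between small categories. Equip $\B_0$ and $\A_0$ with sets of entailments between $\kappa$-formulas, and let $M$ and $N$ range over the classical structures satisfying them. Let $\psi,\psi'$ be $\kappa$-formulas in contexts $gX,fX$. If every $h:Mg\Rightarrow Nf$ carries $\sem\psi_M$ into $\sem{\psi'}_N$, then some $\kappa$-formula $\chi$ over $\Cc_0$ satisfies $\sem\psi_M\le\sem\chi_{Mg}$ and $\sem\chi_{Nf}\le\sem{\psi'}_N$ for all $M,N$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), apply Lemma~\ref{morley} to the subformulas of $\chi$, with $\Sigma$ empty. Take $\B=\A$, let $f=g$ extend $S$, and put $a=b=P_\chi$. The sequent is valid by (i), since $\alpha$ preserves formulas. By (ii), in each classical structure an interpolant both contains and is contained in $\sem\chi$.

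For (2), apply the lemma to $\B_0$ and to $\A_0$, and regard $\Cc_0$ as a site with no basic covers. By Barr's theorem \cite[IX.9]{MM92}, the comma topos admits a surjection from a topos in which epimorphisms split. So the sequent given by $P_\psi$ and $P_{\psi'}$ is valid, by (i). Proposition~\ref{sequents} provides $\chi$, and (ii) transfers its two properties to all $M$ and $N$.
\end{proof}

\subsection{Doctrines that need no types}

Say that $\T$ has proof-relevant interpolation if all cocommas of algebras do. This property forces $\T$ to contain all colimits of the same shape as one of its weights.

\begin{lem}[Saturation]\label{saturation}
Suppose that $\T$ has proof-relevant interpolation. Let $W$ be a weight, $\I=\el(W)$, and let $\iota:\I\to\Cc_0$ be the free lex category on $\I$. Then $L=\colim_i\y\iota i$ belongs to $\T\Cc_0$.
\end{lem}
\begin{proof}
Take $\K'$ from Lemma~\ref{fibres}. Let $\B_0$ be obtained from $\K'$ by freely adding an $\I$-indexed diagram and a natural transformation from $(e_i)_i$ to it. Let $\A_0$ be free on an $\I$-indexed diagram and a compatible family of maps from it to an object $a$. The two new diagrams induce a span $\T\B_0\leftarrow\T\Cc_0\to\T\A_0$. Put $b=\colim_i\y e_i\in\T\B_0$. The composites
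\[ ve_i\to vg\iota i\xrightarrow{\ \alpha\ }uf\iota i\to ua \]
induce a map $x:vb\to ua$. Let $(c,\beta,\varphi)$ interpolate $x$.

We identify diagrams $G:\I\to\Set$ with their lex extensions to $\Cc_0$. Each $G$ gives a model $N_G$ of $\A_0$ with $N_Ga=\colim G$. So $\varphi$ induces maps $c\star G\to\colim G$, natural in $G$.

An element $t\in Gj$ is a transformation $\I(j,-)\Rightarrow G$, so it extends $\mathrm{ev}_j$ to a model $M_t$ of $\B_0$. As $M_tb=1$, the map $\beta$ picks an element $\beta(t)\in c\star G$. A map $r:j\to j'$ induces a homomorphism $M_{Gr(t)}\Rightarrow M_t$ that is the identity on $G$. Hence $\beta(Gr(t))=\beta(t)$, and we get maps $\colim G\to c\star G$, again natural in $G$.

In the cocone $(M_t,N_G,\id)$, the map $x$ picks the class of $t$. So the composite $\colim G\to c\star G\to\colim G$ is the identity. Taking $G=\Cc_0(z,\iota-)$ for $z\in\Cc_0$ exhibits $L$ as a retract of $c$ in $\psh(\Cc_0)$. A retract is an equaliser, so $L\in\T\Cc_0$.
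\end{proof}

\begin{lem}[Short zigzags]\label{zigzag}
Suppose that $\T$ is $\omega$-ary and has proof-relevant interpolation. For every weight $W$, every span in $\I=\el(W)$ can be completed to a commutative square.
\end{lem}
\begin{proof}
Fix $i\in\I$. By Lemma~\ref{saturation}, $R=\y\iota i\times_L\y\iota i$ is a weight, so it is finitely generated. Each generator is a pair of maps $z\to\iota i$ that are joined by a zigzag in the category of elements of $\Cc_0(z,\iota-)$. Let $n_0$ bound the lengths of these finitely many zigzags. For any $G:\I\to\Set$ we have $R\star G=Gi\times_{\colim G}Gi$. So every pair in this set is the image of a generator under a map of diagrams $\Cc_0(z,\iota-)\Rightarrow G$. It follows that two elements of $Gi$ joined by a zigzag are joined by one of length at most $n_0$.

Suppose that $s:j\to i$ and $t:j\to i'$ cannot be completed. Then the subfunctors $H_s$ and $H_t$ of $H=\I(j,-)$ that they generate are disjoint. Let $G$ be the quotient of $H\times\mathbb N$ by the identifications
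\[ (r,2m)\sim(r,2m+1)\ \ (r\in H_t),\qquad(r,2m+1)\sim(r,2m+2)\ \ (r\in H_s). \]
Each copy of $H$ is connected and consecutive copies meet, so $G$ is connected. By disjointness, each element of $G$ lies in one copy or in two consecutive ones. So the index of the first copy containing an element changes by at most one along each step of a zigzag. A zigzag from $(s,0)$ to $(s,n)$ therefore has length at least $n-1$. This is a contradiction for $n>n_0+1$.
\end{proof}

\begin{thm}\label{three}
For a doctrine $\T$ the following are equivalent.
\begin{enumerate}
\item $\T$ has proof-relevant interpolation.
\item Every cocomma of $\T$-algebras is exact.
\item $\T$ is the doctrine of lex categories, of lex categories with a strict initial object, or of lextensive categories. That is, its weights are the representables, the representables together with $0$, or the finite coproducts of representables.
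\end{enumerate}
\end{thm}
\begin{proof}
Assume (3), and choose the coproduct inclusions as generating families in Lemma~\ref{algsite}. The basic covers are then finite coproduct diagrams, of sizes for which all algebras have stable coproducts preserved by all morphisms. So (2) follows from Proposition~\ref{criterion}(a) with $\kappa=\omega$. Clearly (2) implies (1).

Assume (1). By Theorem~\ref{arity} with $\lambda=\omega$, the doctrine is $\omega$-ary. Let $W\in\T\K$. By Lemma~\ref{zigzag} and induction on zigzags, any two objects in the same component of $\el(W)$ map to a common object. As $W$ is finitely generated, it has finitely many connected components, and each is generated by one element.

Let $w:\y k\to W$ generate a component $W_0$. We show that $W_0$ is representable. The kernel pair $R$ of $w$ is a weight and a nonempty sieve on $k\times k$. It is connected, since $\K$ has pullbacks. By the previous paragraph it is generated by one element $(s,t):k'\to k\times k$. Complete the span $(s,t)$ to a square in $\el(W)$, and compose with a map from its vertex to the generator $w$. This gives $p,q:k\to k$ with
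\[ wp=wq=w,\qquad ps=qt. \]
The diagonal of $k$ factors through $(s,t)$, so $p=q$. Hence $\y p$ coequalises $R$, and factors as $\sigma w$ for some $\sigma:W_0\to\y k$. From $w\sigma w=wp=w$ we get $w\sigma=\id_{W_0}$. So $W_0$ is a retract of a representable, and is representable because idempotents split in $\K$.

Thus every weight is a finite coproduct of representables. If some weight is empty, every $\T\K$ contains $0$. So if no weight has two components, $\T$ is one of the first two doctrines. Otherwise let $W$ have $n\ge2$ components. The pullback of two of them shows that $0$ is a weight. By Lemma~\ref{saturation}, every $\T\K$ is closed under colimits of shape $\el(W)$. Diagrams constant on each component give $n$-ary coproducts, and together with $0$ these give all finite coproducts.
\end{proof}

\begin{rem}[The two notions exclude each other]
No doctrine has both proof-relevant interpolation and the interpolation property of \cite{DY26}. Indeed, for each of the three doctrines above, let $\Cc$ be free on an object $Z$. Let $\B$ be free on $Z$ and a global element of it, and let $\A$ be free on a map from $Z$ to a subterminal $a$. Then $ua=1$. But the only subterminals of $\Cc$ are $1$ and possibly $0$, and neither is an interpolant. The proof-relevant interpolant is $Z$, and the interpolating formula says that $Z$ is inhabited. In particular, the conclusion of \cite{DY26} cannot be made proof-relevant for any of its fragments without passing to types.
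\end{rem}

\appendix

\section{A new proof of interpolation between regular and coherent logic}\label{app}

We deduce the main theorem of \cite{DY26} from Proposition~\ref{sequents}, by checking that the connectives in our interpolants are available in $\Cc$. Pitts' theorem is not used, and is itself a case of the next proposition.

\subsection{Interpolants inside the shared theory}

\begin{prop}\label{inside}
Let $\T$ be $\omega$-ary, with every $\T\K$ closed under images. Suppose that either every weight is generated by at most one element, or every $\T\K$ is closed under binary unions. Then every valid sequent in a cocomma is interpolated by a subobject in $\Cc$.
\end{prop}
\begin{proof}
Choose generating families of minimal size in Lemma~\ref{algsite}, and let $\chi$ be given by Proposition~\ref{sequents}. Its connectives are finite. An empty disjunction occurs only if $0$ is a weight, and a disjunction of two or more terms only if $\T$ is closed under unions. So $\sem\chi_{\y}\le\y X$ belongs to $\T\Cc$. Put $c=\gamma\sem\chi_\y\le X$. For every model $S$ of $\Cc$ we have $Sc=\sem\chi_\y\star S=\sem\chi_S$. Applying the two properties of $\chi$ to the fully faithful models $\B\to\sh(\B)$ and $\A\to\sh(\A)$ gives $b\le gc$ and $fc\le a$.
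\end{proof}

A fragment is a class $\Hc$ of geometric morphisms. We use three facts about its doctrine $\T^\Hc$, taken from \cite[\S\S4--5]{DY26}.
\begin{itemize}
\item A presheaf $W$ lies in $\T^\Hc\K$ if and only if the comparison $W\star p_*M\to p_*(W\star M)$ is invertible for all $p:\E\to\mathcal F$ in $\Hc$ and all lex $M:\K\to\E$.
\item If $\Hc$ lies between regular and coherent logic, then $\T^\Hc$ is closed under images and is contained in the pretopos completion. In particular it is $\omega$-ary.
\item If $\Hc$ has an \'etale classifier, then $\T^\Hc$ preserves slicing: the equivalence $\psh(\K/k)\simeq\psh(\K)/\y k$ restricts to $\T^\Hc(\K/k)\simeq\T^\Hc\K/\y k$.
\end{itemize}

\begin{thm}[Di Liberti--Ye]
If $\Hc$ lies between regular and coherent logic and has an \'etale classifier, then every valid sequent in a cocomma of $\T^\Hc$-algebras is interpolated by a subobject in $\Cc$.
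\end{thm}
\begin{proof}
Suppose some weight $W\in\T^\Hc\K$ has a minimal generating family $w_i\in Wk_i$, $1\le i\le n$, with $n\ge2$. By Proposition~\ref{inside} and the first fact, it suffices to show that $p_*$ then preserves binary unions for every $p:\E\to\mathcal F$ in $\Hc$. Note that $p_*$ preserves epimorphisms, because images are weights.

Write $2=1+1$ in $\E$. Let $M:\K\to\E/2\simeq\E\times\E$ send $k$ to the pair of constant objects on $\K(k_1,k)$ and $\K(k_2,k)$. Then $(w_1,w_2)$ is a section $w$ of $W\star M\to2$. Let $e_i\to2$ be the pullback of $Mk_i\to W\star M$ along $w$. By minimality, $e_i$ is empty over the first point if $i\neq1$, and over the second if $i\ne2$. So each $e_i\to2$ factors through one of the two points.

Choose a small full lex subcategory $\K'\subseteq\E$ such that $M$ lands in $\K'/2$. By preservation of slicing, the domain of $W\star\y M\to\y2$ lies in $\T^\Hc\K'$. It is generated by the $\y Mk_i$. By the first fact, applied to the inclusion of $\K'$, the objects $p_*Mk_i$ cover $p_*(W\star M)$. Pulling back along $p_*w$, we see that the $p_*e_i$ cover $p_*2$. Hence $p_*2$ is covered by its two points.

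Now let $U,V$ be subobjects of an object of $\E$. Pulling this cover back along $p_*(U+V)\to p_*2$ shows that $p_*U$ and $p_*V$ cover $p_*(U+V)$. As $p_*$ preserves the epimorphism $U+V\to U\cup V$, we get $p_*(U\cup V)=p_*U\cup p_*V$.
\end{proof}

\end{document}
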